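\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\re}{Re}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}

\title{Associative algebras of permutation orbifolds and correlation functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V$ be a vertex operator superalgebra with parity automorphism $\sigma$, and let the cycle $g=(1\ 2\cdots k)$ act on $V^{\otimes k}$. A theorem of Dong, Xu and Yu identifies $A_g(V^{\otimes k})$ explicitly with $A(V)$ for odd $k$ and with $A_\sigma(V)$ for even $k$. We give a short proof which treats all parities at once and uses no modules. The map in one direction is the inclusion of a tensor factor, after a change of coordinate. Its inverse is a $k$-point function evaluated at $k$ equally spaced points of a cylinder.
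\end{abstract}

\section{Introduction}

Let $V$ be a vertex operator superalgebra, $\sigma$ its parity automorphism and $k$ a positive integer. The cycle $g=(1\ 2\cdots k)$ acts on $V^{\otimes k}$, and a basic problem on permutation orbifolds is to describe the $g$-twisted representation theory of $V^{\otimes k}$ in terms of $V$. For vertex operator algebras, Barron, Dong and Mason \cite{BDM} showed that $g$-twisted $V^{\otimes k}$-modules correspond to $V$-modules. For superalgebras this remains true when $k$ is odd \cite{Ba}, while for even $k$ they correspond to $\sigma$-twisted $V$-modules \cite{BW}.

Irreducible twisted modules are classified by the associative algebras $A_g(V)$, which originate in \cite{Z} and were generalized in \cite{KW,DLM,DZ}. Dong, Xu and Yu found an explicit isomorphism from $A_g(V^{\otimes k})$ to $A(V)$ for vertex operator algebras \cite{DXY1}. They extended it to superalgebras in \cite{DXY2}, where the target is $A_\sigma(V)$ if $k$ is even. Their argument first reduces tensors to one-factor tensors by solving linear systems, in six parity cases. It then checks the relations and the product on one-factor tensors, in eight further cases for even $k$, using residue calculations from \cite{DXY1}.

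Our purpose is to give a simpler proof of this theorem, with the same explicit map and no extra hypothesis on $V$. There are two steps. First, in the exponential coordinate a single operation $\bullet$ gives both the product and the relations of $A_g(V)$. One geometric sum shows that the inclusion of the first tensor factor, suitably rescaled, preserves $\bullet$ and induces a surjective homomorphism. Second, a $k$-point function defines a left inverse on the whole of $V^{\otimes k}$, and one contour integral shows that it kills all the relations. Thus no linear system is solved, the parities are never separated, and the question whether different reductions of a tensor agree does not arise. Besides textbook facts on vertex superalgebras, we quote only the associativity of $A_g(V)$ and a change of coordinate formula inside $V$ (Theorem \ref{DZ} and Proposition \ref{Delta}). Both are also quoted in \cite{DXY2}.

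Several ideas come from earlier work. The geometric sum and the induction on the number of nonvacuum factors appear, in another form, in \cite{DXY1}. The exponential coordinate is due to Zhu \cite{Z}; for its use in defining $A(V)$ see \cite{H,EH}. Our formula \eqref{recursion} is a degenerate form of Zhu's recursion for trace functions, and twisted correlation functions attached to $A_g(V)$-modules are studied in \cite{GLZ}. The closest precedent for the second step is Gui's construction of permutation-twisted modules by multiple propagation of conformal blocks \cite[Section 10]{G}. We use this idea directly on the associative algebra, where it needs no theory of conformal blocks.

Section 2 fixes notation. Section 3 describes $A_g(V)$ and its correlation functions in the exponential coordinate. Section 4 proves the theorem and deduces the case of an arbitrary permutation.

\section{Basics}

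Let $V=(V,Y,\one,\omega)$ be a vertex operator superalgebra over $\C$. Thus $V=\bigoplus_{n\in\frac12\Z}V_n$ is graded by the eigenvalues of $L(0)$, with $\dim V_n<\infty$ and $V_n=0$ for $n\ll0$. The even part $V_{\bar0}$ has weights in $\Z$ and the odd part $V_{\bar1}$ has weights in $\frac12+\Z$. We write $|v|$ for the parity of $v$ and put $\sigma v=(-1)^{|v|}v$. Vectors are assumed homogeneous whenever a formula requires it, and automorphisms fix $\omega$.

Following \cite{Z}, set
\[
Y[u,x]=Y(e^{xL(0)}u,e^x-1)=\sum_{m\in\Z}u[m]x^{-m-1},\qquad \partial=L(-1)+L(0).
\]
These fields make $V$ a vertex superalgebra with vacuum $\one$ and translation operator $\partial$. Indeed, the vacuum axioms are clear, and $[\partial,Y(u,z)]=((1+z)\frac{d}{dz}+\wt u)Y(u,z)$ gives $[\partial,Y[u,x]]=\frac d{dx}Y[u,x]$. Locality, that is,
\begin{equation}\label{locality}
(x-y)^N\big[Y[u,x],Y[v,y]\big]=0\qquad(N\gg0),
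\end{equation}
is inherited from $Y$ because $(e^x-e^y)/(x-y)$ is a unit of $\C[[x,y]]$. Here and below commutators are supercommutators. We therefore have the standard identities \cite[Chapter 4]{K}
\begin{gather}
Y[u,x]\one=e^{x\partial}u,\qquad Y[\partial u,x]=\frac d{dx}Y[u,x],\label{translation}\\
\big[u[m],Y[v,y]\big]=\sum_{l\ge0}\binom ml y^{m-l}\,Y[u[l]v,y].\label{commutator}
\end{gather}

For $\bu=u_1\otimes\cdots\otimes u_k$ and $\bv=v_1\otimes\cdots\otimes v_k$ in a tensor product of vertex operator superalgebras, the definition of the tensor product gives
\begin{equation}\label{tensor}
Y[\bu,x]\bv=(-1)^{\sum_{a>b}|u_a||v_b|}\,Y[u_1,x]v_1\otimes\cdots\otimes Y[u_k,x]v_k.
\end{equation}

All vector-valued functions below take values in finite-dimensional subspaces. The \emph{expansion} of a meromorphic function of $z_1,\dots,z_n$ is obtained by taking its Laurent series at $z_n=0$, then the Laurent series of each coefficient at $z_{n-1}=0$, and so on. Expansion respects products and determines the function.

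\section{The associative algebras}

In this section $g$ is any automorphism of $V$ of finite order. We say that $u\in V$ has \emph{exponent} $\lambda$ if $g\sigma u=e^{2\pi i\lambda}u$ and $0<\lambda\le1$. For such $u$, put $\delta=1$ if $\lambda=1$ and $\delta=0$ otherwise, and define
\[
u\circ_gv=\Res_z\frac{(1+z)^{\wt u-1+\lambda}}{z^{1+\delta}}Y(u,z)v,\qquad
u*_gv=\delta\,\Res_z\frac{(1+z)^{\wt u}}{z}Y(u,z)v.
\]
Extend both operations bilinearly. Let $O_g(V)$ be the span of all $u\circ_gv$, and let $[v]$ be the class of $v$ in $A_g(V)=V/O_g(V)$. We write $A(V)$ for $A_1(V)$.

\begin{theorem}[{\cite[Theorem 3.3]{DZ}}]\label{DZ}
The rule $[u][v]=[u*_gv]$ makes $A_g(V)$ an associative algebra with identity $[\one]$.
\end{theorem}

For $u$ of exponent $\lambda$ set
\[
p_\lambda(x)=\frac{e^{\lambda x}}{e^x-1},\qquad u\bullet v=\Res_x\,p_\lambda(x)Y[u,x]v,
\]
and extend $\bullet$ bilinearly. The poles of $p_\lambda$ lie in $2\pi i\Z$, and $p_\lambda(x+2\pi i)=e^{2\pi i\lambda}p_\lambda(x)$. The function $p_\lambda(x)-1/x$ is regular at $0$, so $u\bullet\one=u$. Since $0<\lambda\le1$, the function $p_\lambda$ and each of its derivatives are bounded on $|\re x|\ge\varepsilon$ for every $\varepsilon>0$.

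\begin{lemma}\label{universal}
A linear map $f$ from $V$ to an associative algebra, with $f(\one)=1$, induces an algebra homomorphism on $A_g(V)$ if and only if
\begin{equation}\label{rules}
f(u\bullet v)=f(u)f(v),\qquad f(\partial u)=0,\qquad f(g\sigma u)=f(u)\qquad(u,v\in V).
\end{equation}
\end{lemma}

\begin{proof}
Let $u$ have exponent $\lambda$. The substitution $z=e^x-1$ gives
\begin{equation}\label{circle}
u\circ_gv=\Res_x\frac{e^{\lambda x}}{(e^x-1)^{1+\delta}}Y[u,x]v,\qquad u*_gv=\delta\,u\bullet v.
\end{equation}
So $u\circ_gv=u\bullet v$ if $\lambda<1$. If $\lambda=1$, the kernel in \eqref{circle} is $-p_1'$, and integration by parts gives $u\circ_gv=(\partial u)\bullet v$. Taking $v=\one$, we find $[u]=0$ in the first case and $[\partial u]=0$ in the second. As $\partial$ preserves exponents, the map $u\mapsto[u]$ satisfies \eqref{rules}. Conversely, a map satisfying \eqref{rules} kills the vectors of exponent less than $1$. By the same formulas it kills $O_g(V)$ and respects $*_g$.
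\end{proof}

Next we construct correlation functions with values in $A_g(V)$.

\begin{proposition}\label{correlation}
For $v_1,\dots,v_n\in V$, the series $\big[Y[v_1,z_1]\cdots Y[v_n,z_n]\one\big]$ is the expansion of a meromorphic function $\langle(v_1,z_1)\cdots(v_n,z_n)\rangle$ with the following properties.

(1) It is a polynomial, with coefficients in $A_g(V)$, in functions $p_\lambda^{(m)}(z_l-z_j)$ with $j<l$, $m\ge0$ and $0<\lambda\le1$.

(2) Exchanging adjacent factors $(v_j,z_j)$ and $(v_{j+1},z_{j+1})$ multiplies it by $(-1)^{|v_j||v_{j+1}|}$.

(3) A factor $(v,z-2\pi i)$ may be replaced by $(g\sigma v,z)$.

(4) The Laurent series of $\langle\cdots(u,z+x)(v,z)\cdots\rangle$ at $x=0$ is $\langle\cdots(Y[u,x]v,z)\cdots\rangle$.
\end{proposition}

\begin{proof}
Let $u$ have exponent $\lambda$, write $p=p_\lambda$, and consider the two expansions of $p(x-z)$,
\[
P_+=\sum_{m\ge0}p^{(m)}(x)\frac{(-z)^m}{m!},\qquad P_-=\sum_{m\ge0}p^{(m)}(-z)\frac{x^m}{m!}.
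\]
Only the polar part $1/x$ of $p$ contributes to their difference, so $P_+-P_-=\sum_{m\in\Z}z^mx^{-m-1}$. Multiply this by $Y[u,x]w$, where $w\in V$, and take $\Res_x$. By \eqref{translation} the term $P_+$ gives $(e^{z\partial}u)\bullet w$, whose class is $[u][w]$ by \eqref{rules}. Hence
\[
\big[Y[u,z]w\big]=[u][w]-\sum_{m\ge0}\frac{p^{(m)}(-z)}{m!}\big[u[m]w\big].
\]
Take $w=Y[v_1,z_1]\cdots Y[v_n,z_n]\one$ and move $u[m]$ to the right by \eqref{commutator} until it kills $\one$. The series $\sum_m\binom ml z_j^{m-l}p^{(m)}(-z)/m!$ is the expansion of $p^{(l)}(z_j-z)/l!$. So we obtain, at first as an identity of series,
\begin{equation}\label{recursion}
\begin{split}
\langle(u,z)(v_1,z_1)\cdots(v_n,z_n)\rangle
={}&[u]\,\langle(v_1,z_1)\cdots(v_n,z_n)\rangle\\
&-\sum_{j=1}^n\sum_{l\ge0}\epsilon_j\frac{p^{(l)}(z_j-z)}{l!}
\langle(v_1,z_1)\cdots(u[l]v_j,z_j)\cdots(v_n,z_n)\rangle,
\end{split}
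\end{equation}
where $\epsilon_j=(-1)^{|u|(|v_1|+\cdots+|v_{j-1}|)}$. The sums are finite. Induction on $n$, starting from $\langle\ \rangle=[\one]$, proves existence and (1).

By (1), the function becomes holomorphic at the origin after multiplication by $\prod_{j<l}(z_j-z_l)^{2N}$ for large $N$. Its expansion is then its Taylor series, which does not depend on the order of the variables. Thus (2) follows from \eqref{locality}.

Replacing $z$ by $z-2\pi i$ multiplies the right side of \eqref{recursion} by $e^{2\pi i\lambda}$, since $[u]=0$ unless $\lambda=1$. This proves (3) for the first factor, and (2) gives it for the others.

For (4), we may assume by (2) that the two factors stand last. By (1) both sides are invariant under a common translation of the points, so we may assume $z=0$. Now $\langle(v_1,z_1)\cdots(u,x)(v,0)\rangle$ has expansion $\big[Y[v_1,z_1]\cdots Y[u,x]v\big]$. The coefficient of $x^{-m-1}$ in this series is the expansion of $\langle(v_1,z_1)\cdots(u[m]v,0)\rangle$, as required.
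\end{proof}

It is clear from the definition that factors $(\one,z)$ may be omitted and that $\langle(v,z)\rangle=[e^{z\partial}v]=[v]$.

\begin{lemma}\label{contour}
Let $f$ be a linear map from $V$ to a vector space. Suppose that for all $u,v\in V$ the series $f(Y[u,x]v)$ is the Laurent series at $0$ of a meromorphic function $G_{u,v}$ on $\C$ which has poles only in $2\pi i\Z$, is bounded on $|\re x|\ge1$, and satisfies
\[
G_{u,v}(x-2\pi i)=G_{g\sigma u,v}(x).
\]
Then $f(O_g(V))=0$.
\end{lemma}

\begin{proof}
Let $u$ have exponent $\lambda$. By \eqref{circle}, $2\pi i f(u\circ_gv)$ is the integral of $e^{\lambda x}(e^x-1)^{-1-\delta}G_{u,v}(x)$ around the rectangle with vertices $\pm R\pm\pi i$. The integrand has period $2\pi i$, so the horizontal sides cancel. The vertical sides tend to $0$ as $R\to\infty$, because $0<\lambda<1+\delta$.
\end{proof}

\section{The isomorphisms between associative algebras}

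Now let $g=(1\ 2\cdots k)$ act on $V^{\otimes k}$ by
\begin{equation}\label{action}
g(v_1\otimes\cdots\otimes v_k)=(-1)^{|v_1|(|v_2|+\cdots+|v_k|)}\,v_2\otimes\cdots\otimes v_k\otimes v_1.
\end{equation}
Write $u^a$ for the tensor with $u$ in position $a$ and $\one$ elsewhere. Put
\[
h=g\sigma\in\operatorname{Aut}(V^{\otimes k}),\qquad \theta=\sigma^{k-1}\in\operatorname{Aut}(V).
\]
Then $h^ku^1=(\theta\sigma u)^1$. The algebra $A_\theta(V)$ is $A(V)$ for odd $k$ and $A_\sigma(V)$ for even $k$. Exponents, classes and $\bullet$ refer to $g$ on $V^{\otimes k}$ and to $\theta$ on $V$.

Define $a_j\in\C$ by $\exp\big(-\sum_{j\ge1}a_jx^{j+1}\frac d{dx}\big)x=\frac1k\big((1+x)^k-1\big)$. The operators of \cite{BDM,Ba} are
\[
\Delta=\Delta_k(1)=\exp\Big(\sum_{j\ge1}a_jL(j)\Big)k^{-L(0)},\qquad \Delta_k(z)=z^{L(0)/k}\Delta z^{-L(0)}.
\]
The operator $\Delta$ on $V$ is invertible, fixes $\one$ and commutes with $\sigma$.

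\begin{proposition}[{\cite[Proposition 2.2]{BDM}, \cite[Proposition 3.2]{Ba}}]\label{Delta}
For $u\in V$,
\[
\Delta_k(z)Y(u,z_0)\Delta_k(z)^{-1}=Y\big(\Delta_k(z+z_0)u,\,(z+z_0)^{1/k}-z^{1/k}\big).
\]
\end{proposition}

With $z=1$ and $z_0=e^x-1$, this says that $\Delta$ rescales the exponential coordinate:
\begin{equation}\label{rescale}
\Delta Y[u,x]v=Y[\Delta u,x/k]\Delta v.
\end{equation}
Taking $v=\one$ gives $\partial\Delta=k\Delta\partial$.

\subsection{The homomorphism from $A_\theta(V)$ onto $A_g(V^{\otimes k})$}

\begin{lemma}\label{onto}
The formula $\psi([\Delta u])=[u^1]$ defines a surjective algebra homomorphism $\psi:A_\theta(V)\to A_g(V^{\otimes k})$.
\end{lemma}

\begin{proof}
Let $u\in V$ have exponent $\mu$, so that $h^ku^1=e^{2\pi i\mu}u^1$. Then $u^1$ is the sum of the vectors $\frac1k\sum_{j=0}^{k-1}e^{-2\pi ij\lambda}h^ju^1$ of exponent $\lambda$, where $\lambda=(\mu+s)/k$ and $0\le s<k$. We have $e^{-2\pi ij\lambda}p_\lambda(x)=p_\lambda(x-2\pi ij)$, and a geometric sum gives $\sum_{s=0}^{k-1}p_{(\mu+s)/k}(x)=p_\mu(x/k)$. Therefore, for any pure tensor $\bv$,
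\begin{equation}\label{key}
u^1\bullet\bv=\sum_{j=0}^{k-1}\Res_x\frac1k\,p_\mu\Big(\frac{x-2\pi ij}k\Big)Y[h^ju^1,x]\bv.
\end{equation}
For $j\ne0$ the kernel is regular at $x=0$, and $h^ju^1=\pm u^{k+1-j}$. So the $j$-th term changes only position $k+1-j$ of $\bv$, and it vanishes if $\bv$ has $\one$ in that position.

If $\bv=v^1$, only the term $j=0$ survives. By \eqref{rescale},
\[
u^1\bullet v^1=\Big(\Res_x\tfrac1k\,p_\mu(x/k)Y[u,x]v\Big)^1=\big(\Delta^{-1}(\Delta u\bullet\Delta v)\big)^1.
\]
Also $[(\partial u)^1]=[\partial(u^1)]=0$ and $[(\theta\sigma u)^1]=[h^ku^1]=[u^1]$. Hence the map $\Delta u\mapsto[u^1]$ satisfies \eqref{rules}, and $\psi$ is a well-defined homomorphism.

We show that the class of a pure tensor lies in the image of $\psi$, by induction on the number $n$ of its factors different from $\one$. The case $n=0$ is clear. For $n>0$, since $h$ acts trivially on $A_g(V^{\otimes k})$, we may rotate the tensor into the form $u\otimes w$ with $u\ne\one$ and $w\in V^{\otimes(k-1)}$. Apply \eqref{key} to $\bv=\one\otimes w$. The term $j=0$ is $u\otimes w$, and the other terms have fewer than $n$ factors different from $\one$. The class of the left side is $[u^1][\one\otimes w]$, which lies in the image by induction. Hence so does $[u\otimes w]$.
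\end{proof}

\subsection{The isomorphism between $A_g(V^{\otimes k})$ and $A_\theta(V)$}

For $1\le a\le k$ put $c_a=2\pi ia/k$ and $D_a=\sigma^{a-1}\Delta$. The points $c_a$ are distinct modulo $2\pi i$. So Proposition \ref{correlation}, applied to $V$ and $\theta$, defines a linear map
\begin{equation}\label{Phi}
\Phi:V^{\otimes k}\to A_\theta(V),\qquad
\Phi(v_1\otimes\cdots\otimes v_k)=\langle(D_1v_1,c_1)\cdots(D_kv_k,c_k)\rangle.
\end{equation}

\begin{lemma}\label{descends}
The map $\Phi$ vanishes on $O_g(V^{\otimes k})$.
\end{lemma}

\begin{proof}
It suffices to check the hypotheses of Lemma \ref{contour} for pure tensors $\bu$ and $\bv$. The numbers (1)--(4) refer to Proposition \ref{correlation}. Set
\[
G_{\bu,\bv}(x)=\Big\langle\prod_{a=1}^k(D_au_a,\,c_a+x/k)\ \prod_{a=1}^k(D_av_a,\,c_a)\Big\rangle,
\]
with both products in increasing order of $a$. By (1) this is a polynomial in functions $p_\lambda^{(m)}(c_b-c_a-x/k)$. So it has poles only in $2\pi i\Z$ and is bounded on $|\re x|\ge1$.

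Next we compute its Laurent series. By (1), the function $\big\langle\prod_a\big((D_au_a,z_a+x_a)(D_av_a,z_a)\big)\big\rangle$ becomes holomorphic near the point $x_a=0$, $z_a=c_a$ $(1\le a\le k)$ after multiplication by a power of $x_1\cdots x_k$. Applying (4) $k$ times, its Laurent series in $x_1,\dots,x_k$ is
\[
\Big\langle\prod_{a=1}^k\big(Y[D_au_a,x_a]D_av_a,\,z_a\big)\Big\rangle.
\]
We may thus put $z_a=c_a$ and $x_a=x/k$. Then the vector in the $a$-th factor is $D_aY[u_a,x]v_a$, by \eqref{rescale}. By (2), restoring the order of the factors in $G_{\bu,\bv}$ produces exactly the sign in \eqref{tensor}. Hence the Laurent series of $G_{\bu,\bv}$ at $0$ is $\Phi(Y[\bu,x]\bv)$.

Finally, replace $x$ by $x-2\pi i$ in $G_{\bu,\bv}$. For $a\ge2$ the factor containing $u_a$ becomes $(D_{a-1}\sigma u_a,\,c_{a-1}+x/k)$. The first factor becomes $(\Delta u_1,\,c_k+x/k-2\pi i)$. Since $\theta\Delta=D_k$, property (3) replaces it by $(D_k\sigma u_1,\,c_k+x/k)$. Moving it past the next $k-1$ factors produces the sign in \eqref{action}. Thus $G_{\bu,\bv}(x-2\pi i)=G_{h\bu,\bv}(x)$.
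\end{proof}

We can now prove the main theorem of \cite{DXY2}, for both parities of $k$.

\begin{theorem}\label{main}
Let $V$ be a vertex operator superalgebra and $g=(1\ 2\cdots k)$. The map \eqref{Phi} induces an algebra isomorphism $\phi:A_g(V^{\otimes k})\to A_\theta(V)$ with inverse $\psi$.

(1) If $k$ is odd, then $\phi:A_g(V^{\otimes k})\to A(V)$ is determined by
\[
\Big[\sum_{a=1}^ku^a\Big]\mapsto[k\Delta_k(1)u]\qquad(u\in V_{\bar0}).
\]

(2) If $k$ is even, then $\phi:A_g(V^{\otimes k})\to A_\sigma(V)$ is determined by
\[
\Big[\sum_{a=1}^ku^a\Big]\mapsto[k\Delta_k(1)u]\quad(u\in V_{\bar0}),\qquad
\Big[\sum_{a=1}^k(-1)^{a-1}v^a\Big]\mapsto[k\Delta_k(1)v]\quad(v\in V_{\bar1}).
\]
\end{theorem}

\begin{proof}
By Lemma \ref{descends}, $\Phi$ induces a linear map $\phi$. Since $\Phi(u^1)=\langle(\Delta u,c_1)\rangle=[\Delta u]$, we have $\phi\psi=\mathrm{id}$. So the surjective homomorphism $\psi$ of Lemma \ref{onto} is an isomorphism, and $\phi$ is its inverse.

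For $u\in V$ we have $h^{a-1}(\sigma^{a-1}u)^a=u^1$, and hence
\[
\Big[\sum_{a=1}^k(\sigma^{a-1}u)^a\Big]=k[u^1]=\psi([k\Delta u]).
\]
These classes exhaust $A_g(V^{\otimes k})$, and applying $\phi$ gives the stated formulas. For odd $k$ only even $u$ are needed, since odd vectors have exponent $\frac12$ and vanish in $A(V)$.
\end{proof}

The same tools handle an arbitrary permutation. The algebras $A_g(V)$ inherit the parity of $V$, and we multiply in their tensor products by the rule $(x\otimes y)(x'\otimes y')=(-1)^{|y||x'|}xx'\otimes yy'$.

\begin{corollary}
Suppose that $g\in S_k$ has $s$ cycles of odd length, including fixed points, and $t$ cycles of even length. Then $A_g(V^{\otimes k})\cong A(V)^{\otimes s}\otimes A_\sigma(V)^{\otimes t}$.
\end{corollary}

\begin{proof}
After conjugating $g$, we may assume that its cycles act as in \eqref{action} on consecutive blocks of factors. The isomorphism of Theorem \ref{main} preserves parity. So it is enough to show that
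\[
A_{\alpha\otimes\beta}(U\otimes W)\to A_\alpha(U)\otimes A_\beta(W),\qquad[u\otimes w]\mapsto[u]\otimes[w],
\]
is an isomorphism for vertex operator superalgebras $U,W$ with automorphisms $\alpha,\beta$ of finite order. This map is well defined by Lemma \ref{contour}, applied with
\[
G_{u\otimes w,\,u'\otimes w'}(x)=(-1)^{|w||u'|}\langle(u,x)(u',0)\rangle\otimes\langle(w,x)(w',0)\rangle.
\]
By Lemma \ref{universal}, the inclusions of $U$ and $W$ induce homomorphisms from $A_\alpha(U)$ and $A_\beta(W)$ to $A_{\alpha\otimes\beta}(U\otimes W)$. Since
\[
(u\otimes\one)\bullet(\one\otimes w)=u\otimes w=(-1)^{|u||w|}(\one\otimes w)\bullet(u\otimes\one),
\]
they combine into a homomorphism $[u]\otimes[w]\mapsto[u\otimes w]$, which is the inverse.
\end{proof}

\begin{thebibliography}{DXY2}

\bibitem[Ba]{Ba} K. Barron, Twisted modules for tensor product vertex operator superalgebras and permutation automorphisms of odd order, in Proc. Sympos. Pure Math. \textbf{92}, Amer. Math. Soc., 2016; numbering as in arXiv:1310.1956.

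\bibitem[BDM]{BDM} K. Barron, C. Dong and G. Mason, Twisted sectors for tensor product vertex operator algebras associated to permutation groups, \emph{Comm. Math. Phys.} \textbf{227} (2002), 349--384.

\bibitem[BW]{BW} K. Barron and N. Vander Werf, Permutation-twisted modules for even order cycles acting on tensor product vertex operator superalgebras, arXiv:1310.3812.

\bibitem[DLM]{DLM} C. Dong, H. Li and G. Mason, Twisted representations of vertex operator algebras, \emph{Math. Ann.} \textbf{310} (1998), 571--600.

\bibitem[DXY1]{DXY1} C. Dong, F. Xu and N. Yu, Permutation orbifolds and associative algebras, arXiv:2003.12927.

\bibitem[DXY2]{DXY2} C. Dong, F. Xu and N. Yu, Permutation orbifolds of vertex operator superalgebra and associative algebras, arXiv:2310.00579.

\bibitem[DZ]{DZ} C. Dong and Z. Zhao, Twisted representations of vertex operator superalgebras, \emph{Commun. Contemp. Math.} \textbf{8} (2006), 101--121; arXiv:math/0411523.

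\bibitem[EH]{EH} J. van Ekeren and R. Heluani, A short construction of the Zhu algebra, arXiv:1804.00020.

\bibitem[GLZ]{GLZ} X. Gao, J. Liu and Y. Zhu, Twisted restricted conformal blocks of vertex operator algebras I: $g$-twisted correlation functions and fusion rules, arXiv:2312.16278.

\bibitem[G]{G} B. Gui, Sewing and propagation of conformal blocks, arXiv:2110.04774.

\bibitem[H]{H} Y.-Z. Huang, Differential equations, duality and modular invariance, \emph{Commun. Contemp. Math.} \textbf{7} (2005), 649--706.

\bibitem[K]{K} V. Kac, \emph{Vertex Algebras for Beginners}, 2nd ed., Univ. Lecture Ser. \textbf{10}, Amer. Math. Soc., 1998.

\bibitem[KW]{KW} V. Kac and W. Wang, Vertex operator superalgebras and their representations, \emph{Contemp. Math.} \textbf{175} (1994), 161--191.

\bibitem[Z]{Z} Y. Zhu, Modular invariance of characters of vertex operator algebras, \emph{J. Amer. Math. Soc.} \textbf{9} (1996), 237--302.

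\end{thebibliography}
\end{document}
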